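\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Graded identities of real graded division algebras]{Graded identities of real graded division algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finite dimensional real algebras with division gradings by an abelian group. For simple $A$ and $B$, Bahturin and Diniz deduced from the classification of such gradings a criterion for $A$ and $B$ to have the same graded identities. We give a short proof which uses no classification of gradings and applies to non-simple algebras as well. The identities are read from the centralizer of the neutral component.
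\end{abstract}
\maketitle

\section{Introduction}

Over an algebraically closed field, the Amitsur--Levitzki theorem allows one to recover a finite dimensional simple algebra from its polynomial identities. Graded versions of this fact are due to P. Koshlukov and M. Zaicev \cite{KZ}, for abelian groups, and to E. Aljadeff and D. Haile \cite{AH}, for arbitrary groups.

Over $\R$ the identities carry less information: they do not separate $\HH$ from $M_2(\R)$. Yu. Bahturin and D. Diniz \cite{BD} found exactly when two finite dimensional simple real algebras with division gradings by an abelian group have the same graded identities. They start from the classification of these gradings, obtained by Yu. Bahturin and M. Zaicev \cite{BZ} and by A. Rodrigo-Escudero \cite{RE}, sort the gradings into four types and give an argument for each type. One of the types requires, in addition, a series of results on quotient gradings. The bases of identities found later by D. Diniz, C. Fidelis and S. Mota \cite{DFM} also rest on the classification.

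The aim of this note is to prove the theorem of \cite{BD} directly. Let $C$ be the centralizer of the neutral component of a graded division algebra $A$. Homogeneous elements of $C$ commute up to a bicharacter $\beta$. We show that $A$ has the identities of $W\otimes C$, where $W$ is $\R$, $\HH$ or $M_2(\R)$. One computation then shows that $C$ affects these identities only through $\beta$, and one identity recovers $\beta$ up to conjugation. This proves our main result, Theorem \ref{main}, in which the algebras need not be simple. In the last section we translate it into the language of the four types and obtain the statement of \cite{BD}, Theorem \ref{types}. That statement needs two small adjustments, which are explained in Remarks \ref{r1} and \ref{r2}. Apart from linearization, we use only the theorems of Frobenius and Wedderburn and the fact that the automorphisms of $\HH$ are inner.

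Several ingredients come from earlier work. The algebra $C$ and Lemma \ref{cases} are standard in the classification, see \cite{RE} and \cite{BEK}. Lemma \ref{twist} is a variant of a computation of Yu. Bahturin and V. Drensky \cite{BDr}. The matrix model in Lemma \ref{model} is a real case of the splitting theorem of Yu. Bahturin, A. Elduque and M. Kochetov \cite[Section 2]{BEK}, and for the algebras of Example \ref{ex} a comparison with matrix gradings is already made in \cite{BD}. The commutator, the Hall polynomial and the cubic relation which serve as test identities all occur in \cite{BD}. Lemma \ref{two} is a small part of the classification. All these lemmas are proved below. The simplification comes from applying them to $C$, for all algebras at once, and not to the factors in a list of tensor decompositions.

\section{Preliminaries}

Algebras are associative, unital and finite dimensional over $\R$, and tensor products are taken over $\R$. Throughout, $G$ is an abelian group with identity element $e$. A $G$-graded algebra $A=\oplus_{g\in G}A_g$ is a \textbf{graded division algebra} if its non-zero homogeneous elements are invertible. Its \textbf{support} $\supp A$ is the set of all $g$ with $A_g\neq0$. The tensor product of two $G$-graded algebras is graded by $\deg(w\otimes c)=\deg w\deg c$.

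A polynomial in non-commuting variables $x_g,y_h,\dots$ is a \textbf{graded identity} of $A$ if it vanishes whenever each variable is replaced by an element of the indicated degree. The set $Id_G(A)$ of graded identities is determined by its multilinear elements, since the characteristic is zero.

Let $A$ be a graded division algebra. Then $T=\supp A$ is a finite group, $A_e$ is isomorphic to $\R$, $\C$ or $\HH$, and $A_g=A_ea$ for every non-zero $a\in A_g$. The centralizer $C$ of $A_e$ in $A$ is a graded division subalgebra; let $K=\supp C$. The component $C_e$ is the center of $A_e$. We identify it with $\R$ or $\C$. It is central in $C$ and each $C_g$, $g\in K$, has dimension one over it. Hence there is a function $\beta:K\times K\to C_e^{\times}\subseteq\C^{\times}$ such that
\begin{equation}\label{beta}
cd=\beta(g,h)\,dc\qquad\text{for all } c\in C_g,\ d\in C_h.
\end{equation}
By associativity $\beta$ is a \textbf{bicharacter}, that is, it is multiplicative in each argument. In particular its values are roots of unity. The other identification of $C_e$ with $\C$ replaces $\beta$ by $\overline{\beta}$. We write $T_A$, $K_A$, $\beta_A$ when the algebra has to be named.

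Our main result is the following.

\begin{theorem}\label{main}
Let $A$ and $B$ be finite dimensional real $G$-graded division algebras. Then $Id_G(A)=Id_G(B)$ if and only if
\begin{enumerate}
\item[(i)] $T_A=T_B$ and $K_A=K_B$;
\item[(ii)] $A_e$ and $B_e$ are both commutative or both non-commutative;
\item[(iii)] $\beta_A=\beta_B$ or $\beta_A=\overline{\beta_B}$.
\end{enumerate}
\end{theorem}

To state the theorem of \cite{BD} we need some more terminology. A graded division algebra $R$ is \textbf{regular} if $xy=\beta_R(g,h)yx$ for all $x\in R_g$, $y\in R_h$, where $\beta_R$ is a real valued bicharacter on $\supp R$. A \textbf{Pauli grading} is a division grading on $M_n(\C)$ whose components are complex subspaces. Two graded algebras are \textbf{weakly isomorphic} if they become isomorphic after an identification of their grading groups.

\begin{example}\label{ex}
The algebras $M_2^{(2)}$, $\HH^{(2)}$ and $M_2(\C,\Z_4)$ are graded by a cyclic group $\langle a\rangle$ of order $2$, $2$ and $4$, respectively. The component of degree $a^m$ has basis $u^m$, $Ju^m$, where $J^2=-1$, $uJ=-Ju$ and, respectively,
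\[u^2=1,\qquad u^2=-1,\qquad u^4=-1.\]
In $\HH$ one takes $J=i$, $u=j$. In $M_2(\R)$ one takes $J=E_{12}-E_{21}$, $u=E_{11}-E_{22}$, where the $E_{rs}$ are the matrix units. In $M_2(\C)$ one takes the same $J$ and $u=\frac{1+i}{\sqrt2}(E_{11}-E_{22})$.
\end{example}

The four types of \cite{BD}, each with a distinguished factor $R_A$, are as follows.
\begin{enumerate}
\item[(I)] $A$ is regular. Here $R_A=A$.
\item[(II)] $A\cong S_A\otimes R_A$ and $\supp A=\supp S_A\times\supp R_A$, where $S_A$ is weakly isomorphic to an algebra of Example \ref{ex}, $R_A$ is regular and $\dim(R_A)_e=1$.
\item[(III)] $A\cong\HH\otimes R_A$, where $\HH$ is trivially graded, $R_A$ is regular and $\dim(R_A)_e=1$.
\item[(IV)] $A$ has a Pauli grading which is not regular. Here $R_A=A$ and $\beta_{R_A}$ is the complex bicharacter by which its homogeneous elements commute.
\end{enumerate}

\begin{theorem}[Bahturin--Diniz]\label{types}
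Let $A$ and $B$ be finite dimensional simple real $G$-graded division algebras. Each of them has exactly one of the Types I--IV. Fix a factor $R_A$. Then $Id_G(A)=Id_G(B)$ if and only if $A$ and $B$ have the same type, $\supp A=\supp B$ and, for some choice of $R_B$, we have $\supp R_A=\supp R_B$ and either $\beta_{R_A}=\beta_{R_B}$ or $\beta_{R_A}=\overline{\beta_{R_B}}$.
\end{theorem}

We close this section with two lemmas on the centralizer. In all the lemmas, $A$ is a graded division algebra and $T$, $C$, $K$, $\beta$ are as above.

\begin{lemma}\label{cases}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $A_e$ is central, so that $A=C$ and $K=T$.
\item[(b)] $A_e\cong\HH$, $A\cong\HH\otimes C$ and $K=T$.
\item[(c)] $A_e=\C$, $K$ has index $2$ in $T$, $C=\oplus_{k\in K}A_k$, and $uz=\overline{z}u$ for all $z\in A_e$, $u\in A_t$, $t\in T\setminus K$.
\end{enumerate}
\end{lemma}
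\begin{proof}
Conjugation by a non-zero $a\in A_g$ is an automorphism of $A_e$. If $A_e\cong\HH$, it coincides with conjugation by some $d\in A_e$, and then $d^{-1}a\in C_g$. So for every $g\in T$ the space $C_g$ is a real line and $A_g=A_eC_g$, which gives (b). If $A_e$ is commutative, the automorphism depends only on $g$, because $A_g=A_ea$. We obtain a homomorphism $T\to\operatorname{Aut}_{\R}(A_e)$ with kernel $K$, and $A_k=C_k$ for $k\in K$. We have (a) if this homomorphism is trivial and (c) otherwise.
\end{proof}

\begin{lemma}\label{twist}
For any $G$-graded algebra $W$, the set $Id_G(W\otimes C)$ depends only on $W$, $K$ and the unordered pair $\{\beta,\overline{\beta}\}$.
\end{lemma}
\begin{proof}
Let $f=\sum_{\sigma}\lambda_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$ be multilinear, with $x_s$ of degree $g_s$. It suffices to evaluate $f$ at $x_s=w_s\otimes c_s$, where $k_s\in K$, $0\neq c_s\in C_{k_s}$ and $w_s\in W_{g_sk_s^{-1}}$. By (\ref{beta}) we have $c_{\sigma(1)}\cdots c_{\sigma(n)}=\beta_\sigma c_1\cdots c_n$, where $\beta_\sigma$ is the product of the $\beta(k_{\sigma(r)},k_{\sigma(s)})$ over all $r<s$ with $\sigma(r)>\sigma(s)$. Thus the value of $f$ is
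\[\Big(\sum_\sigma\lambda_\sigma w_{\sigma(1)}\cdots w_{\sigma(n)}\otimes\beta_\sigma\Big)(1\otimes c_1\cdots c_n).\]
The second factor is invertible. The first is an element of $W\otimes\C$ which involves $C$ only through $\beta$, and it is replaced by its complex conjugate when $\beta$ is.
\end{proof}

\section{Proof of the main result}

Each direction of Theorem \ref{main} needs one more lemma. Put $W=\R$ in case (a) of Lemma \ref{cases} and $W=\HH$ in case (b), both trivially graded. In case (c) choose any $t\in T\setminus K$ and put $W=M_2(\R)$, with $E_{11}$, $E_{22}$ of degree $e$, $E_{12}$ of degree $t$ and $E_{21}$ of degree $t^{-1}$.

\begin{lemma}\label{model}
$Id_G(A)=Id_G(W\otimes C)$.
\end{lemma}
\begin{proof}
In cases (a) and (b) the two algebras are isomorphic. In case (c) let $u_1=1$ and $0\neq u_2\in A_t$. Then $A=Cu_1\oplus Cu_2$, and the right regular representation
\[u_ra=\rho(a)_{r1}u_1+\rho(a)_{r2}u_2\qquad(a\in A,\ r=1,2)\]
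is an embedding $\rho$ of $A$ into $M=M_2(C)=W\otimes C$. It preserves degrees, by the choice of the grading on $W$. The element $i\in C_e=\C$, viewed as a scalar matrix, is central in $M$ and has degree $e$. It therefore suffices to prove that
\begin{equation}\label{span}
M=\rho(A)+i\rho(A),
\end{equation}
for then $M_g=\rho(A_g)+i\rho(A_g)$ for all $g$, so $M$ and $\rho(A)$ have the same multilinear graded identities.

The right side of (\ref{span}) is a subalgebra. Since $\rho(i)=\operatorname{diag}(i,-i)$, it contains $\frac12(1-i\rho(i))=E_{11}$, and hence also $E_{22}$. The $r$-th row of $\rho(a)$ consists of the coordinates of $u_ra$, so it can be any row, as $u_rA=A$. Thus $M=E_{11}\rho(A)+E_{22}\rho(A)$, and (\ref{span}) follows.
\end{proof}

For $g\in K$ put $p_g=y_g$ if $A_e$ is commutative, and otherwise put
\[p_g=[x_e,y_g][x_e,z_e]+[x_e,z_e][x_e,y_g].\]

\begin{lemma}\label{test}
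Let $g,h\in K$ and $\lambda\in\R$, and write $p_g$ and $p_h$ in disjoint sets of variables. Then $p_g^2p_h+p_hp_g^2-\lambda p_gp_hp_g$ belongs to $Id_G(A)$ if and only if $\lambda=2\operatorname{Re}\beta(g,h)$.
\end{lemma}
\begin{proof}
The values of $p_g$ lie in $C_g$ and are not all zero. If $A_e$ is commutative, this holds because $A_g=C_g$. If $A_e\cong\HH$, substitute $y_g=qc$ with $q\in A_e$ and $0\neq c\in C_g$. The value is $(PQ+QP)c$, where $P=[x_e,q]$ and $Q=[x_e,z_e]$ are pure quaternions. The factor $PQ+QP$ is real, and it equals $-8$ for $x_e=i$, $q=z_e=j$.

It remains to note that for non-zero $c\in C_g$ and $d\in C_h$ we have $cdc\neq0$ and, by (\ref{beta}),
\[c^2d+dc^2=\big(\beta(g,h)+\beta(g,h)^{-1}\big)cdc=2\operatorname{Re}\beta(g,h)\,cdc.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) and (ii) hold, then $A$ and $B$ fall under the same case of Lemma \ref{cases}, and we may use the same $W$ for both. If (iii) holds too, Lemmas \ref{model} and \ref{twist} give $Id_G(A)=Id_G(B)$.

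Conversely, let $Id_G(A)=Id_G(B)$. The support consists of those $g$ for which $x_g$ is not an identity, and the neutral component is commutative if and only if $[x_e,y_e]$ is an identity. If it is commutative, $K$ consists of those $g\in T$ for which $[x_e,y_g]$ is an identity; if it is not, $K=T$. This proves (i) and (ii).

By Lemma \ref{test}, the roots of unity $\beta_A(g,h)$ and $\beta_B(g,h)$ have the same real part, so they are equal or conjugate. Now a group is never the union of two proper subgroups. For fixed $g$, the group $K$ is the union of the subgroups
\[\{h\mid\beta_A(g,h)=\beta_B(g,h)\}\quad\text{and}\quad\{h\mid\beta_A(g,h)=\overline{\beta_B(g,h)}\},\]
so one of them is $K$. Therefore $K$ is also the union of the subgroups
\[\{g\mid\beta_A(g,\cdot)=\beta_B(g,\cdot)\}\quad\text{and}\quad\{g\mid\beta_A(g,\cdot)=\overline{\beta_B(g,\cdot)}\}.\]
One of these is $K$, which is (iii).
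\end{proof}

\section{Simple algebras and the four types}

In this section we deduce Theorem \ref{types}. No further work with identities is needed: we only have to compare $R_A$ with $C$, and they differ only for Type II. For a subgroup $L$ of $G$ we write $L^2=\{l^2\mid l\in L\}$.

\begin{lemma}\label{two}
Let $A$ be simple, and consider pairs of subgroups $L$, $N$ such that
\begin{equation}\label{pair}
T=L\times N,\qquad K=L^2\times N,\qquad L\text{ is cyclic of order $2$ or $4$}.
\end{equation}
\begin{enumerate}
\item If $A=S\otimes R$ has Type II, then we are in case (c), and $L=\supp S$, $N=\supp R$ satisfy (\ref{pair}). Moreover $K=T^2N$, and $\beta$ is the extension of $\beta_R$ which is trivial when either argument lies in $T^2$.
\item In case (c) a pair (\ref{pair}) exists, and every such pair arises from a decomposition of Type II.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the notation of Example \ref{ex}, $A_e=\R[J]$ is not central and $C=\R[J,u^2]\otimes R$. The first factor is commutative with support $L^2$. Hence $K=L^2\times N$ and $\beta(ln,l'n')=\beta_R(n,n')=\pm1$ for $l,l'\in L^2$ and $n,n'\in N$. Since $T^2=L^2N^2$, the assertion follows.

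(2) Let $a\in T\setminus K$ and $0\neq u\in A_a$. Conjugation by $u$ acts antilinearly on each complex line $A_k$, $k\in K$, so its square is multiplication by a positive real number. This number is the root of unity $\beta(a^2,k)$, so it is $1$. Consequently the elements of $A_k$ commuting with $u$ form a real line $R_k$, and $u^2$ is central in $A=C\oplus Cu$.

If some $a\in T\setminus K$ has order $2$, then $L=\langle a\rangle$ and $N=K$ satisfy (\ref{pair}). Suppose there is none. The center of $A$ is $\R$ or $\C$, so its homogeneous elements have at most one degree $f\neq e$, and $a^2=f$ for all $a\in T\setminus K$. Then $k^2=(ak)^2a^{-2}=e$ for all $k\in K$. We take $L=\langle a\rangle$ and let $N$ be a complement of $\langle f\rangle$ in the elementary abelian $2$-group $K$.

Now let $L=\langle a\rangle$, $N$ be any pair (\ref{pair}). Then $a\notin K$; choose $u$ as above and put $S=\oplus_{l\in L}A_l$ and $R=\oplus_{n\in N}R_n$. The subalgebra $S$ is generated by $J=i\in A_e$ and $u$, so it commutes with the subalgebra $R$. Since $A_{ln}=A_lR_n$, we have $A\cong S\otimes R$. The components of $R\subseteq C$ are real lines, so $R$ is regular by (\ref{beta}). The element $u^{|L|}\in A_e$ commutes with $u$, so it is real, and after rescaling $u$ it is $\pm1$. If $|L|=4$, then $u^2\neq\pm1$ lies in the center, which is a field, so $u^4=-1$. Thus $S$ is weakly isomorphic to an algebra of Example \ref{ex}.
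\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
The types correspond to the cases of Lemma \ref{cases} as follows.

\begin{center}
\begin{tabular}{|c|c|}
\hline
Type I & case (a), $\beta$ real valued\\ \hline
Type II & case (c)\\ \hline
Type III & case (b)\\ \hline
Type IV & case (a), $\beta$ not real valued\\ \hline
\end{tabular}
\end{center}

The first and third rows are immediate from the definitions, and the second is Lemma \ref{two}. For the last, note that a simple algebra has a Pauli grading exactly when $A_e$ is a central copy of $\C$. So every algebra has exactly one type and, by Theorem \ref{main}, algebras with the same graded identities have the same type. For Types I, III and IV the factor $R_A$ is $C$, and Theorem \ref{types} says the same as Theorem \ref{main}.

Let $A$ and $B$ have Type II. By Lemma \ref{two}(1), $\supp A$, $\supp R_A$ and $\beta_{R_A}$ determine $K_A$ and $\beta_A$, and likewise for $B$. So the stated conditions imply $Id_G(A)=Id_G(B)$. Conversely, let $Id_G(A)=Id_G(B)$. Then $T_A=T_B$ and $K_A=K_B$, so the pair $L=\supp S_A$, $N=\supp R_A$ satisfies (\ref{pair}) for $B$ too. Lemma \ref{two}(2) provides a factor $R_B$ with support $N$. Finally $\beta_{R_A}$ and $\beta_{R_B}$ are the restrictions of $\beta_A$ and $\beta_B$ to $N$, so they are equal or conjugate.
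\end{proof}

\begin{remark}\label{r1}
The words ``for some choice of $R_B$'' do not appear in \cite{BD}. They matter only if $S_B$ is weakly isomorphic to $M_2(\C,\Z_4)$, since in all other cases $R_B$ has support $K_B$ and bicharacter $\beta_B$. In that case they are necessary. Let $B=M_2(\C,\Z_4)\otimes M_2(\R)$, where the second factor has a division grading by $\langle b,c\rangle\cong\Z_2\times\Z_2$. Both $N=\langle b,c\rangle$ and $N=\langle a^2b,c\rangle$ satisfy (\ref{pair}) with $L=\langle a\rangle$, so $B$ has factors $R_B$ with different supports.
\end{remark}

\begin{remark}\label{r2}
In \cite{BD} the definition of Type II also requires $\supp R_A$ to be an elementary abelian $2$-group. Theorem \ref{types} contains the result for this narrower class, since the requirement passes from $R_A$ to $R_B$. We have dropped it so that the four types cover all simple algebras. Indeed, by (\ref{pair}) it forces $K$ to be elementary, whereas $K$ contains an element of order $4$ for the gradings 2(d) in the list of \cite[Section 3]{RE}.
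\end{remark}

\end{document}
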